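\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Short Proofs of Global Well-Posedness and of Stability of Periodic
Traveling Waves for the Schr\"odinger-Benjamin-Ono System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of the two main theorems of Angulo, Matheus and Pilod on the
Schr\"odinger-Benjamin-Ono system. The first is global well-posedness in
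$H^s(\R)\times H^{s-1/2}(\R)$ for $s\ge0$. Our argument uses neither Bourgain spaces nor
Strichartz estimates, and it covers every value of the dispersion coefficient, including
the resonant ones. The second is the orbital stability of the periodic waves that issue
from the dnoidal waves. Here a few polynomial identities and the Cauchy-Schwarz inequality
replace Floquet theory and the calculus of elliptic integrals. The periodic Cauchy theory
needed for stability is proved as well.
\end{abstract}

\section{Introduction}

We consider the Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{sbo}
\left\{\begin{array}{l}
iu_t+u_{xx}=\alpha vu,\\
v_t+\gamma Dv_x=\beta(|u|^2)_x,
\end{array}\right.
\end{equation}
on the line or on a circle $\T=\R/L\mathbb Z$. The function $u$ is complex, $v$ is real,
$D$ is the multiplier with symbol $|\xi|$, and $\alpha,\beta,\gamma$ are real with
$\alpha\beta\ne0$. Funakoshi and Oikawa \cite{FO} introduced \eqref{sbo} as a model for a
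short surface wave coupled to a long internal wave. Integration by parts shows that smooth
solutions conserve
\begin{equation}\label{laws}
\begin{gathered}
H=\int|u|^2,\qquad G=\operatorname{Im}\int u\bar u_x+\frac{\alpha}{2\beta}\int v^2,\\
E=\int|u_x|^2+\alpha\int v|u|^2-\frac{\alpha\gamma}{2\beta}\int|D^{1/2}v|^2 .
\end{gathered}
\end{equation}
Angulo, Matheus and Pilod \cite{AMP} proved two main theorems about this system: global
well-posedness on the line (their Theorem 3.1) and stability of a family of periodic
traveling waves (their Theorem 5.1). We give simpler proofs of both, using none of their
intermediate results.

On the line, local well-posedness in $H^s\times H^{s-1/2}$ is due to Bekiranov, Ogawa and
Ponce \cite{BOP} for $|\gamma|\ne1$, $s\ge0$, and to Pecher \cite{P} for $|\gamma|=1$,
$s>0$. The global theorem of \cite{AMP} covers $0<|\gamma|\ne1$, $s\ge0$, and follows a
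scheme of Colliander, Holmer and Tzirakis \cite{CHT}. Domingues \cite{D} enlarged the range
of the local theory and showed that Pecher's bilinear estimate fails at $s=0$. These works
rest on estimates in Bourgain spaces, proved region by region in frequency and modulation.

We keep the globalization scheme of \cite{CHT}, but treat $v$ simply as a potential in
$C_tH^{-1/2}$ and expand $u$ in a Dyson series. The value of $\gamma$ then plays no role.
In particular we obtain the case $|\gamma|=1$, $s=0$, which we have not found in the
literature. The closest earlier work is that of Hadama \cite{H1,H2} on nonlocal
Schr\"odinger equations. The bound on the Dyson series (Proposition \ref{dyson}), its
reduction to the first two terms, the resulting extension of the Ozawa-Tsutsumi estimate
\cite{OT}, and the way of defining solutions are all in \cite{H2}, for potentials in
$L^2_t\dot H^{-1/2}$. The difficult term is the second, which is handled there by a
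singular integral along a dilation group. Our proof of that step is different. It uses
only that the time of one of three interacting waves always lies between the other two,
together with a dyadic decomposition in the manner of \cite{CK}. The higher terms follow by
halving the time interval, as in Lyons' extension theorem \cite{Ly}.

On the circle, \cite{AMP} obtains local well-posedness for $s\ge1/2$, $0<|\gamma|\ne1$, and
global well-posedness for $s\ge1$ if also $\alpha\gamma/\beta<0$; see Oh \cite{O} for
complementary ill-posedness results. We recover these theorems from one pointwise
inequality and Young's integral \cite{Y}. This use of Young's integral comes from work of
Gubinelli and his collaborators on the KdV equation \cite{Gu,CG}.

The traveling waves in question have the form
\begin{equation}\label{wave}
u=e^{i\omega t}e^{ic(x-ct)/2}\phi(x-ct),\qquad v=\psi(x-ct),
\end{equation}
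with $\phi,\psi$ real and $L$-periodic. For $\gamma=0$ they are the dnoidal waves of the
cubic Schr\"odinger equation, whose stability was proved by Angulo \cite{A}. The proof in
\cite{AMP} for small $\gamma<0$ uses Floquet theory for Lam\'e's equation, monotonicity
properties of elliptic integrals, differentiation of the waves in $\omega$, and three
constrained minimization problems. We also follow the Lyapunov method of Benjamin, Bona and
Weinstein \cite{Be,Bo,W}, but we need only one inequality at $\gamma=0$
(Theorem \ref{spec}). Its proof uses two classical Lam\'e polynomials and one explicit test
function. Stability indices have been expressed through moments of the wave before, by
means of Picard-Fuchs relations \cite{BJK,LBJM}, and \cite{BJK} finds the sign of one by
Jensen's inequality. The test function gives such a formula directly.

Section 2 fixes notation, Section 3 treats the Cauchy problem, Section 4 constructs the
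waves, and Section 5 proves that they are stable.

\section{Notation}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$, and
$\la\xi\ra=1+|\xi|$. The phase space is $Z^s=H^s\times H^{s-1/2}$, a real Hilbert space
with elements $z=(u,v)$. The linear groups are $U(t)=e^{it\partial_x^2}$ and
$W(t)=e^{-\gamma tD\partial_x}$. The left and right halves of an interval $J$ are $J^-$ and
$J^+$. The system is invariant under $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$, so it suffices
to construct solutions for $t\ge0$.

Let $P_R$ be the projection onto the spatial frequencies $|\xi|\le R$. A function is
\emph{band-limited} if some $P_R$ fixes it. An $n$-linear map \emph{adds frequencies} if
$P_{R_1+\dots+R_n}$ fixes its value whenever $P_{R_j}$ fixes its $j$th argument for every
$j$. Every map built from products, conjugation, Fourier multipliers and time integration
has this property, and so does its continuous extension.

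\section{Global Well-Posedness of the SBO System}

In both geometries we shall solve \eqref{sbo} by a power series at the lowest regularity.
The following variant of the usual tame product estimate then gives all higher
regularities.

\begin{lem}\label{reg}
Let $F_n:(Z^r)^n\to C([0,T];Z^r)$ be $n$-linear maps that add frequencies, with
$\|F_n\|\lesssim\varrho^{-n}$. For every $s\ge r$, the series $\sum_nF_n(z,\dots,z)$
defines a smooth map from $\{z\in Z^s:\|z\|_{Z^r}<\varrho\}$ to $C([0,T];Z^s)$.
\end{lem}

\noindent\textbf{Proof.} The operator $1-P_R$ annihilates
$F_n(P_{R/n}z_1,\dots,P_{R/n}z_n)$. Changing one argument at a time, we get
\[
\|(1-P_R)F_n(z_1,\dots,z_n)(t)\|_{Z^r}\le\|F_n\|\sum_i\|(1-P_{R/n})z_i\|_{Z^r}
\prod_{j\ne i}\|z_j\|_{Z^r}.
\]
For $s>r$, the quantity $\|z\|_{Z^s}^2$ is comparable to
$\|z\|_{Z^r}^2+\int_0^\infty\|(1-P_R)z\|_{Z^r}^2R^{2(s-r)-1}dR$. Hence
\begin{equation}\label{tame}
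\|F_n(z_1,\dots,z_n)(t)\|_{Z^s}\lesssim n^{s-r}\|F_n\|\sum_i\|z_i\|_{Z^s}
\prod_{j\ne i}\|z_j\|_{Z^r}.
\end{equation}
Continuity in $t$ follows by density of band-limited data. By \eqref{tame}, the series and
each of its derivatives converge locally uniformly. \hfill$\square$

\subsection{Global well-posedness on $\R$}

At $s=0$ the product $vu$ needs an interpretation. We call $(u,v)\in C([0,T];Z^0)$ a
\emph{solution} if the second equation of \eqref{sbo} holds in distributions and $u$ is the
limit in $C([0,T];L^2)$, as $R\to\infty$, of the solutions of
\begin{equation}\label{lin}
i\partial_tu_R+\partial_x^2u_R=\alpha(P_Rv)u_R,\qquad u_R(0)=u(0).
\end{equation}
The flow of \eqref{lin} is unitary. Thus solutions conserve $\|u\|$, and they can be
restricted and concatenated. Remark 3.1 compares this notion with the usual ones.

\begin{thm}\label{line}
Let $\gamma\in\R$ and $s\ge0$. For every $z_0=(u_0,v_0)\in Z^s(\R)$, the system
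\eqref{sbo} has a solution $z\in C(\R;Z^s)$ with $z(0)=z_0$. It is unique among solutions
continuous in $Z^0$. For every $T$, the map $z_0\mapsto z$ is smooth from $Z^s$ to
$C([-T,T];Z^s)$.
\end{thm}

Let $T\le1$ and $\V=C([0,T];H^{-1/2})$. Band-limited functions are dense in $\V$. Such a
function $V$ is bounded, so $\widetilde V(t)=U(-t)V(t)U(t)$ is a bounded operator on $L^2$.
For an interval $J\subset[0,T]$ put $I_0=1$ and
\[
I_n(J)=I_n(J;V_1,\dots,V_n)=\int_{\{t_1>\dots>t_n\}\cap J^n}
\widetilde V_1(t_1)\cdots\widetilde V_n(t_n)\,dt_1\cdots dt_n .
\]

\begin{prop}\label{dyson}
There is an absolute constant $C_0$ such that, for all $n$,
\[
\|I_n(J)\|_{L^2\to L^2}\le(C_0|J|^{1/2})^n\prod_j\|V_j\|_\V .
\]
\end{prop}

\noindent\textbf{Proof.} We may assume $\|V_j\|_\V\le1$.

\smallskip\noindent\textit{Low frequencies.} The functions $P_1V_j$ are uniformly bounded,
so $P_1V_1$ contributes $O(|J|)$ to $I_1$. Once the case $n=1$ is known, a term of $I_2$
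containing some $P_1V_j$ is $O(|J|^{3/2})$, by integrating first in the other time
variable. For $n=1,2$ we may therefore assume that
$V_j(t,x)=\int_{|k|>1}\widehat V_j(t,k)e^{ikx}dk$.

\smallskip\noindent\textit{The case $n=1$.} For $\zeta=(k,h)\in\R^2$ define the Weyl
operators
\[
\mathcal E_\zeta f(x)=e^{ik(x+h)}f(x+2h),\qquad \Op(F)=\int F(\zeta)\mathcal E_\zeta\,d\zeta .
\]
Direct computation gives $U(-t)e^{ikx}U(t)=\mathcal E_{(k,tk)}$ and
$\mathcal E_{\zeta_1}\mathcal E_{\zeta_2}=e^{i(k_2h_1-k_1h_2)}\mathcal E_{\zeta_1+\zeta_2}$.
The kernel of $\Op(F)$ is $\frac12\int F(k,\frac{x'-x}2)e^{ik(x+x')/2}dk$. By Plancherel's
theorem its Hilbert-Schmidt norm is
\begin{equation}\label{hs}
\|\Op(F)\|_{HS}=\sqrt\pi\,\|F\|\qquad(F\in L^1\cap L^2).
\end{equation}
Regard the slope $t=h/k$ as a function of $\zeta$, and set
$F_j(\zeta)=|k|^{-1}\widehat V_j(t,k)\mathbf 1_J(t)$. Since $dh=|k|\,dt$, we have
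$I_1(J)=\Op(F_1)$ and
\begin{equation}\label{sector}
\|F_j\mathbf 1_{t\in Q}\|^2=\int_Q\int|k|^{-1}|\widehat V_j(t,k)|^2dk\,dt\lesssim|Q|
\qquad(Q\subset J).
\end{equation}
This settles $n=1$.

\smallskip\noindent\textit{The case $n=2$.} With $\zeta_3=-\zeta_1-\zeta_2$, let
\[
\Lambda(G_1,G_2,G_3)=\iint e^{i(k_2h_1-k_1h_2)}G_1(\zeta_1)G_2(\zeta_2)G_3(\zeta_3)\,
d\zeta_1d\zeta_2 .
\]
This is the pairing of $G_3(-\,\cdot)$ with the symbol of $\Op(G_1)\Op(G_2)$. The
Hilbert-Schmidt norm is submultiplicative, so \eqref{hs} gives
\begin{equation}\label{tri}
|\Lambda(G_1,G_2,G_3)|\lesssim\|G_1\|\,\|G_2\|\,\|G_3\| .
\end{equation}
In the same way, $\|I_2(J)\|_{HS}\lesssim|J|$ will follow if we show, for $\|F_3\|=1$, that
the integral $\Lambda(F_1,F_2,F_3)$ restricted to $t_1>t_2$ is $O(|J|)$. This integral
converges absolutely, because $F_1\in L^1$.

Split each $F_j$ according to the sign of $k$, and fix one choice of signs. Two of the
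three signs agree, say those of $k_a$ and $k_b$. Let $c$ be the third index. From
$\sum k_j=\sum k_jt_j=0$ we get
\[
t_c=\frac{k_at_a+k_bt_b}{k_a+k_b},
\]
so \emph{$t_c$ lies between $t_a$ and $t_b$}. Off a null set, the three times are thus in
the order $t_a>t_c>t_b$ or in the reverse order. Exchanging the names $a,b$ if necessary,
the condition $t_1>t_2$ is equivalent to $t_a>t_b$.

Recall that $t_1,t_2\in J$. Where $t_3\notin J$, we have $3\in\{a,b\}$, and the condition
depends only on the side of $J$ on which $t_3$ lies. This part is $O(|J|)$ by \eqref{tri}
and \eqref{sector}. Where $t_3\in J$, decompose $\{t_a>t_b\}$ into the disjoint squares
$Q^+\times Q^-$, with $Q$ running over the dyadic subintervals of $J$. On such a square
$t_c\in Q$ as well. By \eqref{tri}, \eqref{sector} and Cauchy-Schwarz in each generation,
this part is at most a constant times
\[
\sum_Q|Q|\,\|F_3\mathbf 1_{t\in Q}\|\le\sum_{m\ge0}2^{-m}|J|\,2^{m/2}\lesssim|J| .
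\]

\smallskip\noindent\textit{The case $n\ge3$.} Fix $R$. Let $a_n$ be the supremum of
$|J|^{-n/2}\|I_n(J)\|_{L^2\to L^2}$ over all $J$ and all $V_j=P_RV_j$ in the unit ball of
$\V$. It is finite, since these $V_j$ are uniformly bounded. Sorting the times into $J^+$
and $J^-$ gives $I_n(J)=\sum_{j=0}^nI_j(J^+)I_{n-j}(J^-)$, whence
\[
(2^{n/2}-2)\,a_n\le\sum_{j=1}^{n-1}a_ja_{n-j}.
\]
Hence $a_n\le C_0^n$ for $n\le5$, with $C_0$ independent of $R$. For $n\ge6$ we have
$n-1\le2^{n/2}-2$, and $a_n\le C_0^n$ follows by induction. \hfill$\square$

\begin{cor}\label{bil}
Let $p(t)=U(t)I_a([0,t];V_1,\dots,V_a)f$ and $q(t)=U(t)I_b([0,t];V_1',\dots,V_b')g$, where
$a,b\ge0$ and all the potentials have norm at most $1$ in $\V$. Then
\[
\|p\bar q\|_{L^1([0,T];H^{1/2})}\lesssim(2C_0T^{1/2})^{a+b+1}\|f\|\,\|g\| .
\]
\end{cor}

\noindent\textbf{Proof.} Test against a band-limited $V\in\V$. We have
$\iint Vp\bar q=\la Af,g\ra$, where $A$ is the integral of
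\[
\widetilde V_b'(t_b')^*\cdots\widetilde V_1'(t_1')^*\,\widetilde V(t)\,
\widetilde V_1(t_1)\cdots\widetilde V_a(t_a)
\quad\text{over}\quad t_b'<\dots<t_1'<t>t_1>\dots>t_a .
\]
The adjoints correspond to the conjugate potentials. Write the indicator of each of the $b$
inequalities ``$<$'' as $1$ minus the indicator of ``$>$''. Then $A$ becomes a signed sum
of $2^b$ products of operators $I_m([0,T])$, each product having total order $a+b+1$. Apply
Proposition \ref{dyson}. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{line}.} The multilinear maps above extend by
density to all potentials in $\V$. Put $\eps=C_1T^{1/2}$, where $C_1\ge1$ is large in terms
of $\alpha,\beta,C_0$.

\smallskip\noindent\textit{Reduction to an equation for $v$.} If $\eps\|v\|_\V<1$, the
Dyson series
\begin{equation}\label{Sv}
S_vu_0=\sum_{n\ge0}(-i\alpha)^nU(t)I_n([0,t];v,\dots,v)u_0
\end{equation}
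converges in $C([0,T];L^2)$ and is continuous in $(v,u_0)$; its $n$th term has norm at most
$\eps^n$ as a multilinear map. Since $S_{P_Rv}u_0$ solves \eqref{lin}, the first equation
of \eqref{sbo} says precisely that $u=S_vu_0$. The second then becomes
\begin{equation}\label{fix}
v=W(t)v_0+\beta\int_0^tW(t-t')\partial_x|S_vu_0|^2dt'
=W(t)v_0+\sum_{n\ge0}N_n(v,\dots,v;u_0,u_0).
\end{equation}
Here $N_n:\V^n\times(L^2)^2\to\V$ is multilinear and adds frequencies, and
$\|N_n\|\le\eps^{n+1}$ by Corollary \ref{bil}.

\smallskip\noindent\textit{Uniqueness.} Given two solutions $v,v'$ of \eqref{fix}, shrink
$T$ until $\eps\|v\|_\V$ and $\eps\|v'\|_\V$ are at most $\frac12$. Then
$\|v-v'\|_\V\le4\eps^2\|u_0\|^2\|v-v'\|_\V$, so $v=v'$ for a short time. By continuation
they agree as long as both exist.

\smallskip\noindent\textit{Local existence.} Insert into \eqref{fix} a series whose $m$th
term is $m$-linear in $z_0$. This determines the terms recursively, and they add
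frequencies. Their norms are dominated by the Taylor coefficients of the solution $M(r)$ of
$M=r+\eps r^2/(1-\eps M)$ with $M(0)=0$, namely
\[
\eps M=\tfrac12\Big(1+\eps r-\sqrt{(1+\eps r)(1-3\eps r)}\Big).
\]
This Taylor series converges at $r=\varrho:=1/(4\eps)$, and $\eps M<\frac12$ there.
Substitution in \eqref{Sv} gives a series for $u$ dominated by $r/(1-\eps M)$. By Lemma
\ref{reg}, each $z_0\in Z^s$ with $\|z_0\|_{Z^0}<1/(4\eps)$ has a solution in
$C([0,T];Z^s)$, which depends smoothly on $z_0$. Moreover $\eps\|v\|_\V<\frac12$, so
\eqref{fix} gives
\begin{equation}\label{grow}
\|v\|_\V\le\|v_0\|_{H^{-1/2}}+2\eps\|u_0\|^2 .
\end{equation}

\smallskip\noindent\textit{Global existence.} Define
$b_0=1+\|u_0\|+\|v_0\|_{H^{-1/2}}$ and $b_{j+1}=b_j+\|u_0\|^2/(2b_j)$. In the $j$th step
take $\eps=1/(4b_j)$, that is, $T_j=(4C_1b_j)^{-2}$. By \eqref{grow} and the conservation
of $\|u\|$, we have $1+\|u\|+\|v\|_{H^{-1/2}}\le b_j$ at the start of that step, so the
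local result applies. Since $b_{j+1}^2\le b_j^2+2\|u_0\|^2$, the sum $\sum T_j$ diverges.
On a bounded time interval the flow is a finite composition of smooth maps.
\hfill$\square$

\medskip\noindent\textbf{Remark 3.1.} Our solutions also satisfy the first equation in
distributions. Indeed, take $b=0$ and a Gaussian $g$ in Corollary \ref{bil}. As $U(t)g$ is
smooth and has no zeros, $u_R\to u$ in $L^1_tH^{1/2}_{\rm loc}$, and so
$(P_Rv)u_R\to vu$. Conversely, a solution of the Duhamel equations in $C_tZ^s$ with $s>1$
is a solution in our sense, since then $P_Rv\to v$ uniformly. By continuity of $S_v$, so is
every limit of such solutions in $C_tZ^0$. The flow of Theorem \ref{line} is therefore the
one constructed in \cite{AMP} when $0<|\gamma|\ne1$.

\subsection{Global well-posedness on $\T$}

The \emph{profile} of $(u,v)$ is $y(t)=(U(-t)u(t),W(-t)v(t))$. Let $\Y$ be the Banach space
of continuous paths $y:[0,T]\to Z^{1/2}$ for which
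\[
\|y\|_\Y=\sup_t\|y(t)\|_{Z^{1/2}}+\sup_{t_0<\dots<t_N}
\Big(\sum_i\|y(t_{i+1})-y(t_i)\|_{Z^{1/2}}^2\Big)^{1/2}<\infty .
\]

\begin{thm}\label{circle}
Let $|\gamma|\ne1$, $s\ge\frac12$ and $z_0\in Z^s(\T)$. For some $T>0$ depending only on
$\|z_0\|_{Z^{1/2}}$, the system \eqref{sbo} has a unique solution with $z(0)=z_0$ and
profile in $\Y$. It belongs to $C([0,T];Z^s)$ and depends smoothly on $z_0$. If $s\ge1$, it
conserves $E$, $G$ and $H$. If in addition $\alpha\gamma/\beta<0$, it is global.
\end{thm}

The profile solves $\dot y=B_t(y,y)$, where, for $y,y'$ the profiles of $(u,v),(u',v')$,
\[
B_t(y,y')=\big(-i\alpha U(-t)(vu'),\ \beta W(-t)\partial_x\operatorname{Re}(u\overline{u'})\big).
\]
The maps $B_t:Z^{1/2}\times Z^{1/2}\to Z^{-1}$ are uniformly bounded and strongly
continuous in $t$. Integration in time recovers the lost derivatives.

\begin{prop}\label{young}
Let $|\gamma|\ne1$, $T\le1$ and $J\subset[0,T]$. For $y,y'\in\Y$,
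\[
\Big\|\int_JB_t(y(t),y'(t))\,dt\Big\|_{Z^{1/2}}\lesssim|J|^{2/3}\|y\|_\Y\|y'\|_\Y .
\]
\end{prop}

\noindent\textbf{Proof.} \textit{Constant paths.} In both components, a frequency $n_1$ of
the long wave interacts with frequencies $n_2$ and $n=n_1+n_2$ of the short wave. The phase
is $e^{\pm it\Omega}$, where
\[
\Omega=n^2-n_2^2-\gamma|n_1|n_1=n_1j,\qquad j=n+n_2-\gamma|n_1| ,
\]
and $|\int_Je^{it\Omega}dt|\lesssim|J|^{2/3}\la\Omega\ra^{-1/3}$. Let $\ell\le m$ be the
numbers $|n|,|n_2|$ in increasing order. The Sobolev weights of the two components are
$\la n\ra^{1/2}\la n_2\ra^{-1/2}$ and $|n_1|\la n\ra^{-1/2}\la n_2\ra^{-1/2}$, and both are
$\lesssim\la m\ra^{1/2}\la\ell\ra^{-1/2}$. We claim that
\begin{equation}\label{point}
\la m\ra^{1/2}\la\ell\ra^{-1/2}\la\Omega\ra^{-1/3}\lesssim
\la n\ra^{-2/3}+\la n_2\ra^{-2/3}+\la n_1\ra^{-2/3}+\la j\ra^{-2/3}.
\end{equation}
Put $\delta=|1-|\gamma||/4$. Note that $m\le\ell+|n_1|$, and that $|n+n_2|$ differs from
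$|n_1|$ by at most $2\ell$. If $\ell\le\delta|n_1|$, then $|j|\ge2\delta|n_1|$, and the left
side is $\lesssim\la\ell\ra^{-1/2}\la n_1\ra^{-1/6}\lesssim\la\ell\ra^{-2/3}$. Otherwise
$m\lesssim\ell$, and we use $|\Omega|\ge\min(|n_1|,|j|)^2$. This proves \eqref{point}.

Each term $K$ on the right of \eqref{point} is uniformly square summable in one of
$n_1,n_2$ when the other is fixed. Cauchy-Schwarz then gives
$\sum K|f(n_1)g(n_2)h(n)|\lesssim\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}$, which is the
dual form of the assertion.

\smallskip\noindent\textit{General paths.} Divide $J$ into $2^k$ equal intervals. Let
$\Sigma_k$ be the integral with $y,y'$ frozen at the left endpoint of each. By the first
step, $\Sigma_0$ obeys the required bound, and with Cauchy-Schwarz over the intervals,
\[
\|\Sigma_{k+1}-\Sigma_k\|_{Z^{1/2}}\lesssim(2^{-k}|J|)^{2/3}\,2^{k/2}\,\|y\|_\Y\|y'\|_\Y .
\]
These bounds are summable, and $\Sigma_k$ tends to the integral in $Z^{-1}$.
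\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{circle}.} By Proposition \ref{young},
$\mathcal B(y,y')(t)=\int_0^tB_{t'}(y,y')dt'$ is a bilinear map on $\Y$ of norm at most
$\eps=CT^{2/3}$. Hence $y=z_0+\mathcal B(y,y)$ has at most one solution, by shrinking $T$.
The terms $F_1(z)=z$, $F_n=\sum_j\mathcal B(F_j,F_{n-j})$ of its Picard series add
frequencies and have norm at most $(4\eps)^{n-1}$. Lemma \ref{reg} gives the local
statements.

Let $s\ge1$. Approximation by smooth data shows that $E,G,H$ and $\int v$ are conserved. By
the Gagliardo-Nirenberg inequality,
\[
\Big|\int v|u|^2\Big|\le\|v\|\,\|u\|_{L^4}^2\le C(1+\|D^{1/2}v\|)(1+\|u_x\|)^{1/2},
\]
where $C$ depends on $H$ and $\int v$. If $\alpha\gamma/\beta<0$, the quadratic part of $E$
dominates this term. Then $z$ stays bounded in $Z^1$, and the local result can be iterated
with a fixed time step. \hfill$\square$

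\medskip\noindent\textbf{Remark 3.2.} Applying \eqref{tame} to $F_n(t)-F_n(t')$ shows that
the profile is $\frac23$-H\"older in $Z^s$. For $\frac12<b<\frac23$ one has
$C^{2/3}_tZ^s\subset H^b_tZ^s\subset\Y$. So existence and uniqueness also hold in the
Bourgain class $y\in H^b_tZ^s$ used in \cite{AMP}.

\section{Existence of Periodic Traveling-Wave Solutions}

From now on we adopt the hypotheses of the stability theorem of \cite{AMP}:
\[
L,\alpha,\beta,c>0,\qquad cL\in4\pi\mathbb N,\qquad
\sigma:=\omega-c^2/4>2\pi^2/L^2 .
\]
Multiplying $u$ by $\sqrt{\alpha\beta/c}$ and $v$ by $\alpha$, we may assume $\alpha=1$ and
$\beta=c$. For $\gamma\le0$ put $R_\gamma=(1-\gamma D/c)^{-1}$. With the constant of
integration set to zero, as in \cite{AMP}, the equations for \eqref{wave} are
\begin{equation}\label{prof}
-\phi''+\sigma\phi-\phi R_\gamma(\phi^2)=0,\qquad\psi=-R_\gamma(\phi^2).
\end{equation}

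\subsection{Dnoidal waves}

Let $K(k)$ be the complete elliptic integral of the first kind. By the intermediate value
theorem, $4(2-k^2)K(k)^2=\sigma L^2$ for some $k\in(0,1)$. The dnoidal wave is
$\phi_0(x)=\sqrt2\,b\operatorname{dn}(bx;k)$ with $b=2K(k)/L$. We use only that $\phi_0$ is
positive, even and $L$-periodic, that $\phi_0'<0$ on $(0,L/2)$, and that
$\phi_0''=\sigma\phi_0-\phi_0^3$. Set $\Lo=-\partial_x^2+\sigma-3\phi_0^2$.

\begin{thm}\label{spec}
The operator $\Lo$ is invertible on even $L$-periodic functions. Moreover, there is $\mu>0$
such that $\la\Lo p,p\ra+\mu\la p,\phi_0\ra^2\ge0$ for all real $p\in H^1(\T)$, with
equality only for $p\in\R\phi_0'$.
\end{thm}

\noindent\textbf{Proof.} Write $\phi=\phi_0$ and $\rho=\phi^2$. For some constant $A$,
\begin{equation}\label{ode}
\phi''=(\sigma-\rho)\phi,\qquad(\phi')^2=\sigma\rho-\tfrac12\rho^2-A .
\end{equation}
The extreme values of $\rho$ are distinct positive roots of the last polynomial, so
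$0<2A<\sigma^2$. Every identity below follows by substituting \eqref{ode}.

The quadratic form splits into odd and even parts, which correspond to the Dirichlet and
Neumann problems on $[0,L/2]$. By Sturm's theorem, in either problem the eigenvalues are
simple and the $j$th eigenfunction, $j\ge0$, has exactly $j$ interior zeros.

\smallskip\noindent\textit{Odd functions.} We have $\Lo\phi'=0$, and $\phi'$ has no
interior zero. Thus $\Lo\ge0$ on odd functions, with kernel $\R\phi'$.

\smallskip\noindent\textit{Even functions.} Since
\[
\Lo1=\sigma-3\rho,\qquad\Lo\rho=2A-3\sigma\rho,
\]
the span of $1$ and $\rho$ is invariant, and $\Lo$ has determinant $3(2A-\sigma^2)<0$ on
it. It therefore contains eigenfunctions for one negative and one positive eigenvalue. As
$\rho$ is strictly monotone on $[0,L/2]$, each has at most one zero there, so they are the
first two. Hence on even functions $\Lo$ has one negative eigenvalue and all the others are
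positive. In particular it is invertible.

\smallskip\noindent\textit{The test function.} Denote the mean over $\T$ by a bar. Let
$m=\bar\rho$, and let $g$ be the odd periodic primitive of $\rho-m$. Then
\begin{align*}
\Lo(g\phi')&=\big(3\rho^2-(4\sigma+2m)\rho+2A+2m\sigma\big)\phi,\\
\Lo(\phi^3)&=(3\rho^2-8\sigma\rho+6A)\phi,\qquad\Lo\phi=-2\rho\phi .
\end{align*}
So the even function $\chi=g\phi'-\phi^3+(2\sigma-m)\phi$ satisfies
\[
\Lo\chi=2(m\sigma-2A)\phi .
\]
Integrating $g\phi\phi'$ by parts, and using that
$\frac12\rho''=2\sigma\rho-\frac32\rho^2-A$ has mean zero, we find
\[
\overline{\chi\phi}=2\sigma m-\tfrac32\overline{\rho^2}-\tfrac12m^2=A-\tfrac12m^2 .
\]
Also $(\phi'/\phi)'=A/\rho-\rho/2$ has mean zero. Since $\rho$ is not constant,
Cauchy-Schwarz gives
\[
m^2=2A\,\bar\rho\;\overline{\rho^{-1}}>2A .
\]
Together with $\sigma^2>2A$, this gives $m\sigma>2A$. Therefore $\la\chi,\phi\ra<0$ and
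$\la\Lo\chi,\chi\ra<0$.

Write an even $p$ as $t\chi+f$ with $f\perp\phi$. Then $\la\Lo\chi,f\ra=0$. If $f\ne0$, we
must have $\la\Lo f,f\ra>0$, since otherwise $\Lo$ would be nonpositive on the plane
spanned by $\chi$ and $f$. Finally,
\[
\la\Lo p,p\ra+\mu\la p,\phi\ra^2=\la\Lo f,f\ra
+t^2\big(\la\Lo\chi,\chi\ra+\mu\la\chi,\phi\ra^2\big),
\]
and the last bracket is positive for large $\mu$. \hfill$\square$

\subsection{Periodic traveling waves for $\gamma<0$}

\begin{thm}\label{branch}
There are $\gamma_1>0$ and a continuous curve
$\gamma\in(-\gamma_1,0]\mapsto(\phi_\gamma,\psi_\gamma)\in H^2(\T)\times H^1(\T)$ of even
solutions of \eqref{prof} that ends at $(\phi_0,-\phi_0^2)$. It is smooth for $\gamma<0$,
and $\phi_\gamma$ is the only even solution in a fixed $H^2$-neighborhood of $\phi_0$.
\end{thm}

\noindent\textbf{Proof.} From the symbol of $R_\gamma$,
\begin{equation}\label{Rcont}
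\|R_\gamma f\|\le\|f\|,\qquad\|(R_\gamma-R_{\gamma'})f\|\le c^{-1}|\gamma-\gamma'|\,\|f'\|
\qquad(\gamma,\gamma'\le0).
\end{equation}
So the left side of the first equation in \eqref{prof} is a polynomial map from even $H^2$
to even $L^2$, with coefficients continuous for $\gamma\le0$ and smooth for $\gamma<0$. Its
derivative in $\phi$ at $(0,\phi_0)$ is $\Lo$, which is invertible by Theorem \ref{spec}.
Apply the implicit function theorem, and put $\psi_\gamma=-R_\gamma(\phi_\gamma^2)$.
\hfill$\square$

\medskip\noindent\textbf{Remark 4.1.} By uniqueness, these are the waves of the stability
theorem of \cite{AMP}. That paper also asserts that the curve continues to $\gamma>0$,
where $c-\gamma D$ has a kernel for a sequence of values $\gamma\to0$. The stability
theorem does not concern that range, and we make no claim about it.

\section{Stability of Periodic Traveling-Wave Solutions}

Put $\Phi_\gamma=e^{icx/2}\phi_\gamma$, which is $L$-periodic. For $-1<\gamma<0$, Theorem
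\ref{circle} provides a global solution for all data in
$Z^1(\T)=H^1(\T)\times H^{1/2}(\T)$.

\begin{thm}\label{stab}
There is $\gamma_0>0$ with the following property. For each $\gamma\in(-\gamma_0,0)$ and
$\epsilon>0$ there is $\delta>0$ such that, if
$\|(u_0,v_0)-(\Phi_\gamma,\psi_\gamma)\|_{Z^1}<\delta$, then the solution
$(u,v)\in C(\R;Z^1)$ satisfies
\[
\inf_{\theta,x_0\in\R}\big\|\big(e^{i\theta}u(t,\cdot+x_0),\,v(t,\cdot+x_0)\big)
-(\Phi_\gamma,\psi_\gamma)\big\|_{Z^1}<\epsilon\qquad\text{for all }t\in\R .
\]
\end{thm}

Give $H^1(\T;\mathbb C)$ the real inner product
$(f,g)_1=\operatorname{Re}\int(f'\bar g'+\sigma f\bar g)$, with norm $\|\cdot\|_1$. With
$\mu$ from Theorem \ref{spec}, define
\begin{align*}
\mathcal A_\gamma(w)&=\|w\|_1^2-\tfrac12\la R_\gamma|w|^2,|w|^2\ra
+\tfrac\mu4\big(\|w\|^2-\|\phi_\gamma\|^2\big)^2,\\
d(w)&=\min_{\theta,x_0}\|e^{i\theta}w(\cdot+x_0)-\phi_\gamma\|_1 .
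\end{align*}
The last term of $\mathcal A_\gamma$ is the standard penalty for the mass. It lets us treat
perturbations of any mass at once.

\begin{lem}\label{coer}
There are $\gamma_0\in(0,1)$ and $\kappa,d_0>0$ such that
$\mathcal A_\gamma(w)-\mathcal A_\gamma(\phi_\gamma)\ge\kappa\,d(w)^2$ whenever
$-\gamma_0<\gamma\le0$ and $d(w)\le d_0$.
\end{lem}

\noindent\textbf{Proof.} By invariance we may assume that the minimum defining $d(w)$ is
attained at $\theta=x_0=0$. Then $h=w-\phi_\gamma=p+iq$ satisfies
$(h,\phi_\gamma')_1=(h,i\phi_\gamma)_1=0$. In the expansion of the quartic polynomial
$\mathcal A_\gamma$ at $\phi_\gamma$, the linear term vanishes by \eqref{prof}. Thus
$\mathcal A_\gamma(w)-\mathcal A_\gamma(\phi_\gamma)=Q_\gamma(h)+O(\|h\|_1^3)$, where we
may add two terms that vanish for our $h$ and take
\begin{align*}
Q_\gamma(h)={}&\|h\|_1^2+\la\psi_\gamma,|h|^2\ra
-2\la R_\gamma(\phi_\gamma p),\phi_\gamma p\ra+\mu\la p,\phi_\gamma\ra^2\\
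&+(h,\phi_\gamma')_1^2+(h,i\phi_\gamma)_1^2 .
\end{align*}
It suffices to show that $Q_\gamma$ is coercive on all of $H^1$. At $\gamma=0$ its first
line equals
\[
\la\Lo p,p\ra+\mu\la p,\phi_0\ra^2+\int\phi_0^2\big((q/\phi_0)'\big)^2 .
\]
By Theorem \ref{spec}, this is nonnegative and vanishes only on the span of $\phi_0'$ and
$i\phi_0$, where the second line is positive definite. So $Q_0(h)>0$ for $h\ne0$. Since
$Q_0-\|\cdot\|_1^2$ is a compact form on $H^1$, $Q_0$ is coercive. By Theorem \ref{branch}
and \eqref{Rcont}, $Q_\gamma\to Q_0$ uniformly on the unit ball as $\gamma\to0^-$.
\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{stab}.} Put $w=e^{-icx/2}u$. Completing the
square in $v$, we obtain from \eqref{laws}
\[
E+cG+\omega H+\tfrac\mu4\big(H-\|\phi_\gamma\|^2\big)^2
=\mathcal A_\gamma(w)+\tfrac12\big\|R_\gamma^{-1/2}(v+R_\gamma|w|^2)\big\|^2 .
\]
The left side is conserved and is continuous on $Z^1$. At $(\Phi_\gamma,\psi_\gamma)$ it
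equals $\mathcal A_\gamma(\phi_\gamma)$. Let $\Delta$ be its value at $(u_0,v_0)$ minus
$\mathcal A_\gamma(\phi_\gamma)$, so that $\Delta\to0$ as $\delta\to0$. As long as
$d(w(t))\le d_0$, Lemma \ref{coer} gives
\begin{equation}\label{lyap}
\kappa\,d(w(t))^2+\tfrac12\big\|R_\gamma^{-1/2}(v+R_\gamma|w|^2)(t)\big\|^2\le\Delta .
\end{equation}
Take $\delta$ so small that $d(w(0))<d_0$ and $\Delta<\kappa d_0^2$. Then the continuous
function $d(w(t))$ never reaches $d_0$, and \eqref{lyap} holds for all $t$.

Fix $t$, and let $\theta,x_0$ realize $d(w(t))$. Then
$e^{i(\theta-cx_0/2)}u(t,\cdot+x_0)-\Phi_\gamma$ is $O(\Delta^{1/2})$ in $H^1$. So is
$R_\gamma|w|^2(t,\cdot+x_0)+\psi_\gamma$, because $H^1$ is an algebra. Since $\gamma<0$,
the norm $\|R_\gamma^{-1/2}\cdot\|$ is equivalent to that of $H^{1/2}$. Hence \eqref{lyap}
shows that $v(t,\cdot+x_0)-\psi_\gamma$ is $O(\Delta^{1/2})$ in $H^{1/2}$. All these bounds
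are uniform in $t$, and the theorem follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{A} J. Angulo Pava, \emph{Nonlinear stability of periodic traveling wave solutions
to the Schr\"odinger and the modified Korteweg-de Vries equations}, J. Differential
Equations 235 (2007), 1--30.
\bibitem{AMP} J. Angulo, C. Matheus and D. Pilod, \emph{Global well-posedness and
non-linear stability of periodic traveling waves for a Schr\"odinger-Benjamin-Ono system},
Commun. Pure Appl. Anal. 8 (2009), 815--844; arXiv:math/0701786.
\bibitem{BOP} D. Bekiranov, T. Ogawa and G. Ponce, \emph{Interaction equations for short
and long dispersive waves}, J. Funct. Anal. 158 (1998), 357--388.
\bibitem{Be} T. B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London
A 328 (1972), 153--183.
\bibitem{Bo} J. L. Bona, \emph{On the stability theory of solitary waves}, Proc. Roy. Soc.
London A 344 (1975), 363--374.
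\bibitem{BJK} J. C. Bronski, M. A. Johnson and T. Kapitula, \emph{An index theorem for the
stability of periodic traveling waves of KdV type}, arXiv:0907.4331.
\bibitem{CG} K. Chouk, M. Gubinelli, G. Li, J. Li and T. Oh, \emph{Nonlinear PDEs with
modulated dispersion II: Korteweg-de Vries equation}, arXiv:1406.7675.
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations},
J. Funct. Anal. 179 (2001), 409--425.
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global
well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math.
Soc. 360 (2008), 4619--4638.
\bibitem{D} L. Domingues, \emph{Sharp well-posedness results for the
Schr\"odinger-Benjamin-Ono system}, arXiv:1412.5359.
\bibitem{FO} M. Funakoshi and M. Oikawa, \emph{The resonant interaction between a long
internal gravity wave and a surface gravity wave packet}, J. Phys. Soc. Japan 52 (1983),
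1982--1995.
\bibitem{Gu} M. Gubinelli, \emph{Rough solutions for the periodic Korteweg-de Vries
equation}, Commun. Pure Appl. Anal. 11 (2012), 709--733.
\bibitem{H1} S. Hadama, \emph{Well-posedness in $L^2$ for nonlocal NLS in the full
subcritical range of symbol growth}, arXiv:2603.28055.
\bibitem{H2} S. Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the
Calogero-Moser derivative NLS}, arXiv:2608.01138.
\bibitem{LBJM} K. P. Leisman, J. C. Bronski, M. A. Johnson and R. Marangell,
\emph{Stability of traveling wave solutions of nonlinear dispersive equations of NLS type},
arXiv:1910.05392.
\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat.
Iberoamericana 14 (1998), 215--310.
\bibitem{O} T. Oh, \emph{Invariance of the Gibbs measure for the
Schr\"odinger-Benjamin-Ono system}, arXiv:0904.2817.
\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and
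nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998), 201--222.
\bibitem{P} H. Pecher, \emph{Rough solutions of a Schr\"odinger-Benjamin-Ono system},
arXiv:math/0511038.
\bibitem{W} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear
dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.
\bibitem{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes
integration}, Acta Math. 67 (1936), 251--282.
\end{thebibliography}

\end{document}
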